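\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Edge}{Edge}

\title[Chord Diagrams and Bestvina-Brady Groups]{Chord Diagrams and the Quartic Isoperimetric Inequality for Bestvina-Brady Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Bestvina-Brady group consists of the elements of exponent sum zero in
a right-angled Artin group. We give a short, elementary proof of Dison's
theorem that such a group, if finitely presented, has Dehn function at
most quartic. The filling of a word of length $n$ is read directly from
an arrangement of $n$ straight chords in a disc.
\end{abstract}

\maketitle

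\section{Introduction}

Right-angled Artin groups satisfy a quadratic isoperimetric inequality,
but their finitely presented subgroups need not. The best known of these
subgroups are the kernels studied by Bestvina and Brady \cite{BB}.

Let $\Delta$ be a finite flag simplicial complex with vertex set $V$, and
call two distinct vertices \emph{adjacent} if they span an edge. Put
\[
A = \langle V \mid [u,v] \text{ for adjacent } u, v \in V \rangle .
\]
The elements of $A$ with total exponent sum zero form the
\emph{Bestvina-Brady group} $H_\Delta$, which has a finite presentation
exactly when $\Delta$ is simply connected \cite{BB}. Our aim is a simple
proof of the following result of Dison \cite{Dison}.

\begin{thm} \label{main}
  For every simply connected finite flag complex $\Delta$, the group
  $H_\Delta$ has Dehn function $\delta(n) \preceq n^4$.
\end{thm}

The exponent cannot be lowered: see \cite[Section~2.5.2]{Brady} for an
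example which attains it.

The earlier proofs fill a loop in $A$ using CAT(0) geometry, and then
transport the filling to $H_\Delta$. Dison writes $A$ as
$H_\Delta \rtimes \Z$, computes the powers of the monodromy, derives an
infinite presentation of $H_\Delta$, and estimates the areas of four
families of relators. Abrams, Brady, Dani, Duchin and Young \cite{ABDDY},
who also treat higher Dehn functions, remove neighbourhoods of vertices
from the cube complex of $A$. They push what remains into a level set, by
a map whose Lipschitz constant grows linearly with height, and close the
holes with scaled copies of $\Delta$; see also \cite{BGL}. Chang,
Garc\'ia-Mej\'ia and Migliorini \cite{CGM} have since found the Dehn
function of every finitely presented $H_\Delta$. They refine Dison's
method and quote his theorem for the quartic upper bound.

Our proof takes place in a single planar picture. We join the cancelling
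letters of a word by $n$ straight chords. Each complementary region has a
height, and we label each corner of a region by an edge of $\Delta$ raised
to that height. The four labels at a crossing cancel freely, because
\[
k - (k+1) + (k+2) - (k+1) = 0 .
\]
The labels round a region spell a loop in $\Delta$, scaled by a factor of
at most $n$, and such a loop can be filled at a cost of $O(n^2)$ per
corner. There are $O(n^2)$ corners, and the theorem follows.

The use of straight chords replaces the CAT(0) area and radius estimates.
The labelling of corners replaces the monodromy calculations of
\cite{Dison} and the pushing map of \cite{ABDDY}. We need not even assume
a presentation of $H_\Delta$, since the argument reproves that of Dicks
and Leary \cite{DL}.

Several ingredients are borrowed. The chord diagrams are straightened
versions of the dual van Kampen diagrams of Crisp and Wiest \cite{CW} and
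Kim \cite{Kim}. Scaled loops are the relators of \cite{DL}, and
Lemmas~\ref{triangle} and~\ref{scaled} are variants of estimates in
\cite[Section~4]{Dison}. The idea that a vertex of height $k$ in a filling
(for us, a region) should contribute a $k$-fold scaled disc comes from
\cite{ABDDY}. What we add is the labelling argument of
Theorem~\ref{decomp}, which fits the scaled loops together directly.

Section~2 fixes our conventions on area. In Section~3 we use chord
diagrams to decompose a null-homotopic word into scaled loops; this
requires no hypothesis on the topology of $\Delta$. In Section~4 we fill
the scaled loops and deduce Theorem~\ref{main}.

\section{Area and Dehn Functions}

\begin{defn}
  Let $F$ be a free group with a finite basis and let
  $\mc{R} \subseteq F$ be finite. For $w \in F$, let $\Area(w)$ be the
  least $m$ such that $w$ is a product of $m$ conjugates of elements of
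  $\mc{R}^{\pm1}$, or $\infty$ if there is no such $m$. The \emph{Dehn
  function} of this presentation sends $n$ to the largest finite value of
  $\Area(w)$ among words $w$ of length at most $n$.
\end{defn}

Area is subadditive and invariant under conjugation. As usual,
$f \preceq g$ means that $f(n) \leq Cg(Cn+C)+Cn+C$ for some constant $C$
and all $n$. Whether a Dehn function is $\preceq n^4$ depends only on the
group, and not on the chosen finite presentation \cite{Bridson}.

We shall twice use the easy half of van Kampen's lemma (compare
\cite[Section~V.1]{LS}).

\begin{lem} \label{planar}
  Let a closed disc be subdivided into finitely many polygonal faces.
  Label each oriented edge by an element of a group, so that reversing an
  edge inverts its label, and label paths by multiplying the labels of
  their edges. Then the boundary label of the disc is a product of
  conjugates of the boundary labels of the faces, one for each face. Here
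  all boundaries are read anticlockwise.
\end{lem}

\begin{proof}
  As long as faces remain, one of them has an edge bordering the
  exterior. Deleting the interiors of this face and this edge changes the
  label of the outer boundary circuit by a conjugate of the label of the
  face. The process ends with a tree, whose boundary circuit has trivial
  label.
\end{proof}

\section{Chord Diagrams for Right-Angled Artin Groups}

In this section $\Delta$ is any finite flag complex.

\subsection{Pairing Letters}

\begin{defn}
  Write the letters of a word $W$ in $V^{\pm1}$ anticlockwise at distinct
  points of a circle. A \emph{chord diagram} for $W$ is a pairing of all
  these points by straight chords such that:
  \begin{enumerate}
    \item[(i)] each chord joins a letter $v \in V$ to a letter $v^{-1}$;
    we call $v$ its \emph{colour};
    \item[(ii)] any two chords which cross have adjacent colours.
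  \end{enumerate}
\end{defn}

Whether two chords cross depends only on the cyclic order of their
endpoints. Moving the endpoints slightly, we may therefore assume that no
three chords are concurrent.

\begin{lem} \label{chords}
  Every word which represents the identity in $A$ has a chord diagram.
\end{lem}

\begin{proof}
  Such a word is freely equal to a product of conjugates of defining
  commutators. Hence it arises from the empty word by inserting subwords
  $uvu^{-1}v^{-1}$ with $u, v$ adjacent, and by inserting and deleting
  subwords $xx^{-1}$ with $x \in V^{\pm1}$. We carry a chord diagram
  through these moves.

  After an insertion, pair the new letters among themselves. The new
  chords cross no old ones, so (i) and (ii) still hold.

  When $xx^{-1}$ is deleted, erase the chords ending at these two letters.
  If the letters were paired with each other, we are done. Otherwise their
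  former partners are letters $x^{-1}$ and $x$, which we join by a new
  chord. Suppose that a surviving chord $c$ crosses the new one, that is,
  separates the two partners. The deleted letters were consecutive, so lay
  on the same side of $c$, and thus $c$ separated one of them from its
  partner. So $c$ crossed an erased chord. That chord had the same colour
  as the new one, and (ii) follows.
\end{proof}

\subsection{Labelling Corners}

Let $\Edge(\Delta)$ be the set of ordered pairs $(u,v)$ of adjacent
vertices, and let
\[
F = \langle \Edge(\Delta) \mid (v,u) = (u,v)^{-1} \rangle .
\]
This is a free group with one basis element for each $1$-simplex of
$\Delta$, and a word of length $n$ in it is a string of $n$ directed
edges. Define a homomorphism $\phi : F \to A$ by $(u,v) \mapsto uv^{-1}$.

A \emph{loop} of length $|c| = l$ is a word $c = e_1 \ldots e_l$ which
traces a closed edge path in $\Delta$. For $k \in \Z$, let $\sigma_k$ be
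the endomorphism of $F$ which sends each directed edge $e$ to $e^k$. Thus
$\sigma_k(c) = e_1^k \ldots e_l^k$.

\begin{thm} \label{decomp}
  Let $w$ be a word of length $n \geq 1$ with $\phi(w) = 1$. Then $w$ is
  equal in $F$ to a product $\prod_j x_j \, \sigma_{k_j}(c_j) \, x_j^{-1}$,
  where $x_j \in F$, the $c_j$ are loops, and
  \[
  |k_j| \leq n, \qquad \sum_j |c_j| \leq 2n^2 .
  \]
\end{thm}

\begin{proof}
  Write $w = (u_1,v_1) \ldots (u_n,v_n)$. By Lemma~\ref{chords} the word
  $u_1v_1^{-1} \ldots u_nv_n^{-1}$ has a chord diagram. Its $n$ chords
  cross at most $\binom{n}{2}$ times and cut the disc into convex regions.
  Figure~\ref{fig} illustrates what follows.

  \smallskip
  \textbf{Heights.} The \emph{positive side} of a chord of colour $v$ is
  the side containing the part of the circle which runs anticlockwise from
  its letter $v$ to its letter $v^{-1}$. Let $N(R)$ be the number of
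  chords which have the region $R$ on their positive side. The
  \emph{height} of $R$ is $N(R) - N(R_0)$, where $R_0$ is the region
  meeting the circle between the last letter and the first. Heights lie in
  $[-n,n]$. The four regions at a crossing have heights $k$, $k+1$, $k+2$,
  $k+1$ in cyclic order, for some $k$.

  As we travel anticlockwise round the circle, the height rises by one at
  each $u_i$ and falls by one at each $v_i^{-1}$. It is therefore $1$
  between $u_i$ and $v_i^{-1}$, and $0$ between $v_i^{-1}$ and the next
  letter.

  \smallskip
  \textbf{Labels.} Draw a small circle round each crossing and erase the
  parts of the chords inside it. The disc is now subdivided into faces of
  two kinds: small discs, and regions with their corners at crossings cut
  off. The edges are \emph{segments} of chords and \emph{arcs} of the
  small circles or the outer circle. The number of arcs is at most
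  \[
  4\binom{n}{2} + 2n = 2n^2 .
  \]

  Label every segment by $1 \in F$. If an oriented arc belongs to a region
  of height $k$ and runs from a chord of colour $u$ to a chord of colour
  $v$, label it by
  \[
  (u,v)^k .
  \]
  For $k = 0$ this is to mean $1$, whatever $u$ and $v$ are. For
  $k \neq 0$ the vertices $u$ and $v$ are adjacent, because the arc either
  lies on a small circle or joins the letters $u_i$ and $v_i^{-1}$ of some
  edge $(u_i,v_i)$ of $w$. So the labels are defined, and reversing an arc
  inverts its label. By our calculation of the heights along the outer
  circle, that circle has label $w$.

  \smallskip
  \textbf{Faces.} Consider a small disc where chords of colours $u$ and
  $v$ cross. Its four arcs run alternately from $u$ to $v$ and from $v$ to
  $u$. Starting with the lowest arc, its label is
  \[
  e^{k} \, e^{-(k+1)} \, e^{k+2} \, e^{-(k+1)} = 1,
  \]
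  where $e$ is $(u,v)$ or $(v,u)$.

  Now consider a truncated region of height $k$. If $k = 0$ its label is
  trivial, so suppose that $k \neq 0$. Its boundary consists alternately
  of segments and arcs, say $l$ of each. If the segments have colours
  $a_1, \ldots, a_l$ in order, then its label is
  \[
  (a_1,a_2)^k (a_2,a_3)^k \ldots (a_l,a_1)^k = \sigma_k(c)
  \]
  for a loop $c$ of length $l$. Each arc borders exactly one truncated
  region, so these loops have total length at most $2n^2$.
  Lemma~\ref{planar} now gives the required product.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small, scale=0.95]
  \draw (0,0) circle (2.2);
  \draw (-15:2.2) -- (195:2.2);
  \draw (105:2.2) -- (315:2.2);
  \draw (225:2.2) -- (75:2.2);
  \foreach \x in {90,210,330} {
    \draw[fill=white] (\x:1.139) circle (0.22);
    \node at (\x:1.87) {$0$};
  }
  \foreach \x in {30,150,270} {
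    \node at (\x:1.4) {$1$};
  }
  \node at (0,0) {$2$};
  \node at (-15:2.45) {$a$};
  \node at (75:2.5) {$b^{-1}$};
  \node at (105:2.45) {$c$};
  \node at (195:2.65) {$a^{-1}$};
  \node at (225:2.45) {$b$};
  \node at (315:2.6) {$c^{-1}$};
  \begin{scope}[xshift=6.3cm]
    \foreach \x in {0,90,180,270} {
      \draw (\x:1) -- (\x:1.9);
      \draw[->] (\x:1) arc (\x:\x+48:1);
    }
    \draw (0,0) circle (1);
    \node at (0:2.1) {$u$};
    \node at (180:2.1) {$u$};
    \node at (90:2.1) {$v$};
    \node at (270:2.1) {$v$};
    \node at (1.1,1.05) {$e^{k}$};
    \node at (-1.3,1.05) {$e^{-(k+1)}$};
    \node at (-1.2,-1.05) {$e^{k+2}$};
    \node at (1.4,-1.05) {$e^{-(k+1)}$};
  \end{scope}
\end{tikzpicture}
\caption{Left: the faces and heights for $w = (a,b)(c,a)(b,c)$, where the
vertices $a, b, c$ span a $2$-simplex. Right: the labels at a crossing,
with $e = (u,v)$.}
\label{fig}
\end{figure}

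\section{Proof of Theorem \ref{main}}

Suppose now that $\Delta$ is simply connected. A \emph{triangle} is a loop
of length three. Following \cite{DL}, let $\mc{R} \subseteq F$ be the
finite set containing $efg$ and $e^{-1}f^{-1}g^{-1}$ for each triangle
$efg$. All areas will be measured with respect to $\mc{R}$.

We first check that $\phi(\mc{R}) \subseteq \{1\}$ and
$\phi(F) = H_\Delta$. Adjacent vertices commute in $A$, so
$\phi((u,v)^k) = u^kv^{-k}$. Hence, for any edge path $p$ from a vertex $u$
to a vertex $v$,
\begin{equation} \label{path}
  \phi(\sigma_k(p)) = u^k v^{-k} .
\end{equation}
Taking $p$ to be a triangle and $k = \pm1$ shows that $\phi$ kills
$\mc{R}$. Clearly $\phi(F) \subseteq H_\Delta$. Conversely, if
$v_1^{\epsilon_1} \ldots v_m^{\epsilon_m} \in H_\Delta$ and
$k_i = \epsilon_1 + \ldots + \epsilon_i$, then $k_m = 0$ and so
\[
v_1^{\epsilon_1} \ldots v_m^{\epsilon_m}
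  = \prod_{i=1}^{m-1} v_i^{k_i} v_{i+1}^{-k_i} .
\]
This lies in $\phi(F)$ by \eqref{path}, since $\Delta$ is connected.

It remains to bound the area of a word in the kernel of $\phi$. By
Theorem~\ref{decomp} we need only consider the words $\sigma_k(c)$, and we
begin with the case in which $c$ is a triangle.

\begin{lem} \label{triangle}
  For every triangle $efg$ and every $k \in \Z$ we have
  $\Area(e^kf^kg^k) \leq k^2$.
\end{lem}

\begin{proof}
  Tile the complex plane by unit equilateral triangles, and label the
  oriented edges in the directions $1$, $\omega$, $\omega^2$ by $e$, $f$,
  $g$ respectively, where $\omega = \exp(2\pi i/3)$. Read anticlockwise
  from a suitable corner, each tile has label $efg$ or
  $e^{-1}f^{-1}g^{-1}$. For $k \neq 0$ of either sign, $e^kf^kg^k$ labels
  the anticlockwise boundary of an equilateral triangle of side $|k|$.
  This contains $k^2$ tiles, so Lemma~\ref{planar} gives the bound. The
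  case $k = 0$ is trivial.
\end{proof}

\begin{lem} \label{scaled}
  There is a constant $M$, depending only on $\Delta$, such that
  $\Area(\sigma_k(c)) \leq M |c| k^2$ for every loop $c$ and every
  $k \in \Z$.
\end{lem}

\begin{proof}
  For each vertex $v$ choose an edge path $p_v$ from a fixed vertex to
  $v$. Since $\Delta$ is simply connected, every loop is equal in $F$ to a
  product of conjugates of triangles. Choose $M$ so that at most $M$
  factors suffice for each of the finitely many loops
  $p_u \, (u,v) \, p_v^{-1}$ with $(u,v) \in \Edge(\Delta)$. The product of
  these loops over the successive edges of $c$ telescopes to a conjugate
  of $c$. Thus $c$ is a product of at most $M|c|$ conjugates of triangles.
  Apply the endomorphism $\sigma_k$ to this product and use
  Lemma~\ref{triangle}.
\end{proof}

Now let $w$ be a word of length $n \geq 1$ with $\phi(w) = 1$. By
Theorem~\ref{decomp} and Lemma~\ref{scaled},
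\[
\Area(w) \leq \sum_j M |c_j| k_j^2 \leq 2Mn^4 .
\]
In particular every element of $\ker\phi$ has finite area, so $\ker\phi$
is the normal closure of $\mc{R}$. Hence the basis of $F$ and the relators
$\mc{R}$ form a finite presentation of $H_\Delta$, and its Dehn function
is at most $2Mn^4$. Theorem~\ref{main} follows. \qed

\end{document}
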